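\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\begin{document}

\title[Critical skew fractional Brownian motion]{Triviality of the Multidimensional Skew Fractional Brownian Motion at the Critical Hurst Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the scaling-critical case $H=1/(d+1)$, $d\ge2$, of the SDE with Dirac drift and $d$-dimensional fractional Brownian noise. In contrast with the skew Brownian motion, which is the case $d=1$, the equation has no solution for any nonzero coupling constant, and the mollified equations converge to the noise however large the coupling is. We also find the exact first correction. Multiplied by $\sqrt{\log(1/\eps)}$, the mollified drift converges in probability to an explicit multiple of the local time of the noise, and this multiple depends neither on the coupling constant nor on the mollifier. The proof is non-perturbative and rests on reflection positivity.
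\end{abstract}

\maketitle

\section{Introduction}

This article is about the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t=x+\alpha L_t(X)\vv+B_t,\qquad 0\le t\le T,\quad x\in\R^d.
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion with Hurst parameter $H$, $\vv$ is a unit vector, and $\alpha\in\R$ is a coupling constant. A solution is a continuous process $X$ for which the local time
\[
L_t(X)=\lim_{\eps\to0}\int_0^t\varphi_\eps(X_s)\,ds,\qquad \varphi_\eps=\eps^{-d}\varphi(\cdot/\eps),
\]
exists in probability and \eqref{SDE} holds. The mollifier $\varphi$ is, for instance, the Gaussian density. The natural candidates for solutions are the limits of
\begin{equation}\label{SDEeps}
X^\eps_t=x+K^\eps_t\vv+B_t,\qquad K^\eps_t=\alpha_\eps\int_0^t\varphi_\eps(X^\eps_s)\,ds,
\end{equation}
where $\alpha_\eps$ is either equal to $\alpha$ or tuned with $\eps$.

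Over a time $t$ the noise has size $t^H$ and the local time has size $t^{1-Hd}$. The equation is therefore scaling-critical at $H=1/(d+1)$. For $d=1$ the critical equation is that of the \emph{skew Brownian motion}. Harrison and Shepp \cite{HS} proved that it is solvable exactly when $|\alpha|\le1$. Le Gall \cite{LG} proved that \eqref{SDEeps} with $\alpha_\eps=\alpha$ converges to the solution with coupling $\tanh\alpha$.

For fractional noise, the literature concerns the subcritical range. Ba\~nos, Ortiz-Latorre, Pilipenko and Proske \cite{BOPP} obtained strong solutions as limits of \eqref{SDEeps} for $H<1/(2d+4)$. The theory of Catellier and Gubinelli \cite{CG} covers $H<1/(2d+2)$, and Butkovsky and Mytnik \cite{BM} proved weak uniqueness for $H<1/(2d+1)$. See also \cite{ART} for $d=1$ and \cite{BLMa} for integrable drifts. The work closest to ours is that of Butkovsky, L\^e and Mytnik \cite{BLM}. They show that for all $H<1/(d+1)$ the approximations are tight and their limit points are weak solutions. For the Dirac drift at the threshold they refer to the two Brownian results above. We know of no earlier result on the critical equation for $d\ge2$. There the drift is as rough as the noise, so that sewing arguments break down, and neither It\^o's formula nor the Markov property is available.

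Our aim is to settle this case for all values of the coupling. The answer is quite different from the one for $d=1$. Let $d\ge2$, $H=1/(d+1)$ and
\begin{equation}\label{cd}
c_d=\frac{2(d+1)}{(2\pi)^d}\int_0^\infty\frac{\varrho(u)}{(1-\varrho(u)^2)^{1+d/2}}\,\frac{du}{u},
\qquad \varrho(u)=\frac{1+u^{2H}-(1+u)^{2H}}{2u^H}.
\end{equation}
Then $0<c_d<\infty$, and we prove in Theorem \ref{main} that for every fixed $\alpha_\eps=\alpha>0$
\begin{equation}\label{headline}
X^\eps_t=x+B_t+\frac{L_t(x+B)+o(1)}{\sqrt{c_d\log(1/\eps)}}\,\vv\qquad\text{in probability.}
\end{equation}
Both $\alpha$ and $\varphi$ have disappeared from the right side. The expansion remains true when $\alpha_\eps\to\infty$. In fact, no nonnegative drift in the direction $\vv$ whose support shrinks to a point survives in the limit (Theorem \ref{uniform}). It follows that \eqref{SDE} has no solution for any $\alpha\ne0$, adapted or not (Corollary \ref{none}). Thus the skew Brownian motion has no critical counterpart in higher dimensions. The reason can be read from \eqref{cd}: $-\varrho$ is the correlation of two adjacent increments of the noise, and it vanishes for Brownian motion.

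Sharp logarithmic asymptotics at fixed coupling have recently been obtained for some Markovian critical models \cite{ABK,CMT}. Our method is different. We start the process from Lebesgue measure and study the mean flux produced by the drift. The fractional Brownian motion with $H<1/2$ is reflection positive (see \cite{JNO}), and in the associated inner product the drift acts through an antisymmetric operator. This gives a quadratic identity which holds at any coupling. When $\alpha_\eps$ is of order $(\log1/\eps)^{-1/2}$, the spectral measure of the operator converges to an arcsine law. An energy estimate then shows that an arbitrarily strong drift produces asymptotically no more flux than these weak ones.

Several ideas are borrowed from other fields. Spectral representations through an antisymmetric operator are classical for effective diffusivities \cite{AM}. Slow-down and antisymmetry phenomena are known for walks in reversible dynamic environments \cite{AHR,ABF}. Lemma \ref{chess} is a chessboard estimate in the sense of \cite{FILS}. The count in Lemma \ref{moments} is the one behind Muraki's monotone central limit theorem \cite{Mu}. The upper bound on the flux is reminiscent of the estimates for the analytic capacity of planar Cantor sets \cite{MTV}. We use throughout that the drift has a fixed sign and direction, and we do not address uniqueness for $H<1/(d+1)$.

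Section 2 sets up the inner product and the flow. Section 3 contains the antisymmetry formula, and Section 4 the weak coupling limit. The main results are stated and proved in Section 5. Two Gaussian computations are left to the Appendix.

\section{Framework}

Throughout, $d\ge2$ and $H<1/2$. Constants $c,C$ may change from line to line. They depend only on $d$ and $H$ unless the context indicates otherwise.

\subsection{Fractional Brownian motion}
We take $B$ to be indexed by $\R$, with independent coordinates, $B_0=0$ and $E(B^1_t-B^1_s)^2=|t-s|^{2H}$. For a step function $u$,
\begin{equation}\label{var}
\Var\int u\,dB^1=\frac{H(1-2H)}2\iint\frac{(u(s)-u(t))^2}{|s-t|^{2-2H}}\,ds\,dt=c\int|\hat u(\xi)|^2|\xi|^{1-2H}d\xi.
\end{equation}
In particular, if the supports of $u$ and $u'$ do not overlap, then
\begin{equation}\label{cov}
\Cov\Big(\int u\,dB^1,\int u'\,dB^1\Big)=-H(1-2H)\iint\frac{u(s)u'(t)}{|s-t|^{2-2H}}\,ds\,dt.
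\end{equation}

\begin{lem}\label{gauss}
Let $I_1,\dots,I_k$ be non-overlapping intervals of lengths $s_1,\dots,s_k$, and let $\Delta_i$ be the increment of $B^1$ over $I_i$.
\begin{itemize}
\item[(i)] $|\Cov(\Delta_i,\Delta_j)|\le(s_i\wedge s_j)^{2H}$. Given any family of increments over intervals overlapping none of the $I_i$, the conditional covariance matrix of $(\Delta_i)$ is at least $(c/k)\operatorname{diag}(s_i^{2H})$.
\item[(ii)] If $F_i\ge0$ depends only on the increments of $B$ within $I_i$, then $E\prod_iF_i\le\prod_i(EF_i^2)^{1/2}$.
\end{itemize}
\end{lem}

\begin{proof}
The covariance bound follows from \eqref{cov}. The second claim is local nondeterminism \cite{P}. To see it, fix $\chi\in C_c^\infty(0,1)$ with integral one. If $u=1$ on $[0,1]$, then
\[
1=\Big(\int u\chi\Big)^2\le C\Var\Big(\int u\,dB^1\Big)\int|\hat\chi|^2|\xi|^{2H-1}d\xi .
\]
By scaling, $\Var\int u\,dB^1\ge c\max_ia_i^2s_i^{2H}$ whenever $u=a_i$ on $I_i$.

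For (ii) we use \cite[Theorem 1(i)]{CDP}: if a centered Gaussian vector $(Y_1,\dots,Y_k)$ with vector components has covariance matrix at most $p$ times its block diagonal part, then $E\prod F_i(Y_i)\le\prod\|F_i(Y_i)\|_{L^p}$ for $F_i\ge0$. If $u_i$ is supported in $I_i$, at most two of the numbers $u_i(s)-u_i(t)$ are nonzero. So \eqref{var} gives the hypothesis with $p=2$. Martingale convergence and Fatou's lemma extend the inequality to functionals of paths.
\end{proof}

\subsection{Reflection positivity}
Let $Z$ be the coordinate process on $C(\R;\R^d)$, let $P_x$ be the law of $x+B$, and put
\[
\PP=\int_{\R^d}P_x\,dx,\qquad \EE F=\int F\,d\PP .
\]
The infinite measure $\PP$ is invariant under time shifts, time reversal, translations and $Z\mapsto-Z$. We write $\osc_I=\sup_{s,t\in I}|Z_t-Z_s|$. For functionals $F,F'$ of $(Z_t)_{t\ge0}$ define
\begin{gather*}
\la F,F'\ra=\EE\big[F(Z_{-\cdot})F'(Z)\big],\qquad \|F\|^2=\la F,F\ra,\\
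U_tF(Z)=F(Z_{t+\cdot}),\qquad \tau_yF(Z)=F(Z+y\vv),\qquad F^*(Z)=F(-Z),
\end{gather*}
and $\partial F=\frac d{dy}\tau_yF|_{y=0}$. A function on $\R^d$ is identified with its value at $Z_0$. By the invariances of $\PP$, the form is symmetric and is preserved by $\tau_y$ and by $*$. Moreover, $U_t$ and multiplication by functions of $Z_0$ are symmetric operators, and $\la F,1\ra=\EE F$.

\begin{lem}\label{RP}
The form $\la\cdot,\cdot\ra$ is positive semidefinite. The Cauchy--Schwarz inequality holds for all nonnegative functionals, with values in $[0,\infty]$.
\end{lem}

\begin{proof}
For $s,t\ge0$,
\[
EB^1_sB^1_{-t}=\tfrac12\big(s^{2H}+t^{2H}-(s+t)^{2H}\big)=c\int_0^\infty(1-e^{-us})(1-e^{-ut})\frac{du}{u^{1+2H}}
\]
is a covariance kernel. So is $EB^1_sB^1_t-EB^1_sB^1_{-t}$, being that of $(B^1_t-B^1_{-t})/\sqrt2$. Hence we may write $B_t=Y_t+N_t$ and $B_{-t}=Y_t+N'_t$ for $t\ge0$, where $Y,N,N'$ are independent and $N,N'$ have the same law. Thus $\la F,F'\ra=\int E_x\big[E_x[F|Y]E_x[F'|Y]\big]dx$.
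\end{proof}

\begin{lem}\label{chess}
Let $\Lambda$ be an event determined by $Z$ on $I=[a,t-b]$, where $a,b>0$. For $F,F'\ge0$ we have $\la F',1_\Lambda U_tF\ra\le\vartheta\|F'\|\|F\|$ in each of the following cases.
\begin{itemize}
\item[(i)] $\Lambda$ depends only on increments, and $\vartheta=P_0(\Lambda)^{1/2}$.
\item[(ii)] $\vartheta=C(ab)^{-Hd/2}(EV^2)^{1/2}$, where $V=\int1_\Lambda(x+B)\,dx$.
\end{itemize}
In particular, $\|U_tF\|\le\|F\|$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $F$ is bounded and vanishes for large $|Z_0|$. The operator $T=1_\Lambda U_t$ has adjoint $T^\dagger=1_{\Lambda^\dagger}U_t$, where $\Lambda^\dagger=\{Z_{t-\cdot}\in\Lambda\}$. Put $S=T^\dagger T$. For $N=2^k$, repeated use of Cauchy--Schwarz gives
\[
\|TF\|^2\le\|F\|\|SF\|\le\|F\|^{2-1/N}\la F,S^{2N}F\ra^{1/(2N)} .
\]
Further, $\la F,S^{2N}F\ra\le C_F\sup_xP_x(\Lambda_1\cap\dots\cap\Lambda_{4N})$, where the $\Lambda_i$ are time shifts of $\Lambda^\dagger$ and $\Lambda$ in turn. It suffices to bound this probability by $\vartheta^{4N}$ and let $N\to\infty$. In case (i) this is Lemma \ref{gauss}(ii).

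In case (ii), the interval which carries $\Lambda_i$ is preceded by a gap of length $a_i$, where $a_i\ge b$ for odd $i$ and $a_i\ge a$ for even $i$. Condition on the increments within all $4N$ intervals. Then integrate out the increments over the gaps, from the last to the first. By Lemma \ref{gauss}(i), the $i$th of these has conditional density at most $Ca_i^{-Hd}$. So the probability is at most $E\prod_iCa_i^{-Hd}V_i$, where $V_i$ has the law of $V$ and depends only on increments within the $i$th interval. Apply Lemma \ref{gauss}(ii).
\end{proof}

\subsection{The flow}
A \emph{profile} is a nonnegative Schwartz function $\rho\not\equiv0$ on $\R^d$ with exponential decay. Define increasing diffeomorphisms $\Phi_{s,t}$ of $\R$ by
\[
\partial_t\Phi_{s,t}(y)=\rho\big(Z_t+\Phi_{s,t}(y)\vv\big),\qquad\Phi_{s,s}(y)=y,
\]
and put $K_t=\Phi_{0,t}(0)$. We write $\Phi_I=\Phi_{s,t}$ for $I=[s,t]$. Under $P_x$ and for $\rho=\alpha_\eps\varphi_\eps$, $K$ is the process $K^\eps$ of \eqref{SDEeps}. By comparison for scalar equations, $K$ is increasing in $\rho$. The \emph{flux} of $\rho$ at rate $\lambda>0$ is
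\[
\gamma_\lambda(\rho)=\lambda^2\int_0^\infty e^{-\lambda t}\,\EE K_t\,dt .
\]

Let $\cD_\eps$ be the class of profiles such that
\[
\rho(x)\le\eps^{1-1/H}e^{-|x|/(H\eps)}\qquad\text{for }|x|\ge\eps .
\]
There is no restriction on the size of $\rho$ in the ball of radius $\eps$. These classes increase with $\eps$, and every profile belongs to one of them. Rescaling space by $r$ and time by $r^{1/H}$ replaces $\rho\in\cD_\eps$ by $\rho^r=r^{1/H-1}\rho(r\,\cdot)\in\cD_{\eps/r}$, and
\begin{equation}\label{scale}
\EE\big(K^\rho_{r^{1/H}t}\big)^p=r^{d+p}\,\EE\big(K_t^{\rho^r}\big)^p,\qquad
\gamma_\lambda(\rho)=r^{d+1-1/H}\gamma_{\lambda r^{1/H}}(\rho^r).
\end{equation}

Let $\rho\in\cD_\eps$. Splitting $I$ at the first and last times at which the solution is in the closed ball of radius $\eps$, we get
\begin{equation}\label{apriori}
0\le\Phi_I(y)-y\le\osc_I+2\eps+\eps^{1-1/H}|I| .
\end{equation}
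If $\eps\le1$, then $\rho\in\cD_1$ and $\rho(x)\le\eps e^{-|x|}$ for $|x|\ge1$. With $W_t=2\osc_{[0,t]}+t+3$ it follows that
\begin{equation}\label{envelope}
K_t\le W_t,\qquad\text{and}\qquad K_t\le\eps te^{W_t-|Z_0|}\quad\text{if }|Z_0|>W_t .
\end{equation}
Hence all fluxes are finite, and
\[
g(\eps)=\sup_{\rho\in\cD_\eps}\gamma_1(\rho)
\]
is a positive and bounded function on $(0,1]$.

\section{An antisymmetry formula}

Fix a profile $\rho$ and $\lambda>0$, and write $\gamma=\gamma_\lambda(\rho)$. Define the nonnegative functionals
\[
h=\int_0^\infty\lambda e^{-\lambda T}K_T\,dT,\qquad f=\int_0^\infty\lambda e^{-\lambda T}\Phi_{0,T}'(0)\,dT,\qquad J=\rho f,
\]
and the mutually commuting operators
\[
G=\int_0^\infty e^{-\lambda t}U_t\,dt,\qquad S_\delta=\frac1{2\delta}\int_{-\delta}^\delta\tau_y\,dy,\qquad D_\delta=\frac{\tau_\delta-\tau_{-\delta}}{2\delta}.
\]
The first two are symmetric and the third is antisymmetric. Note that $h\le\|\rho\|_\infty/\lambda$. Since $\Phi_{0,T}(y)=y+\tau_yK_T$, we have
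\begin{equation}\label{fh}
S_\delta f=1+D_\delta h,\qquad S_\delta f^*=1-D_\delta h^* .
\end{equation}

\begin{lem}\label{path}
We have $h=GJ$ and $\EE J=\gamma$. If $\Gamma_t=\{\Phi_{0,t}(-\delta)>0\}$, then
\begin{equation}\label{stop}
\int_0^\infty e^{-\lambda t}1_{\Gamma_t^c}\,U_tJ\,dt\le2\delta S_\delta f .
\end{equation}
\end{lem}

\begin{proof}
The flow property gives $-\partial_s\Phi_{s,T}(0)=\rho(Z_s)\Phi'_{s,T}(0)$. Hence
\[
\int_0^se^{-\lambda t}U_tJ\,dt=\int_0^\infty\lambda e^{-\lambda T}\big(\Phi_{0,T}(0)-\Phi_{s\wedge T,T}(0)\big)dT .
\]
Letting $s\to\infty$ we get $GJ=h$, and so $\EE J=\lambda\EE h=\gamma$. On $\Gamma_s^c$ we have $\Phi_{s\wedge T,T}(0)\ge\Phi_{0,T}(-\delta)$, and the right side is at most $\int_{-\delta}^0\tau_yf\,dy$. The events $\Gamma_s$ increase with $s$, so \eqref{stop} follows.
\end{proof}

\begin{prop}\label{anti}
\begin{itemize}
\item[(i)] For every $\delta>0$,
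\[
\la J,S_\delta f\ra=\gamma,\qquad\la J,f\ra\le\gamma,\qquad\gamma\le\int\rho\,dx.
\]
\item[(ii)] If $\tilde f,\tilde\gamma$ belong to a second profile and the same $\lambda$, then
\[
\gamma\le\tilde\gamma+\la J,S_1\tilde f^*\ra .
\]
\item[(iii)] Let $\lambda=1$, and let $J_-$ belong to the profile $\rho(-\,\cdot)$. Then
\[
\int_0^\infty e^{-T}\EE K_T^2\,dT=2\la J_-^*,GJ\ra .
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) The operator $D_\delta G$ is antisymmetric, so $\la J,D_\delta h\ra=0$. All terms here are finite, because $J$ is integrable and $h$ is bounded. Now \eqref{fh} gives the identity, and Fatou's lemma gives $\la J,f\ra\le\gamma$. Finally, $\gamma^2=\la\sqrt\rho f,\sqrt\rho\ra^2\le\la J,f\ra\int\rho\,dx$.

(ii) In the same way,
\[
\la J,S_1\tilde f^*\ra=\gamma-\la J,D_1G\tilde J^*\ra=\gamma+\la D_1h,\tilde J^*\ra=\gamma-\tilde\gamma+\la S_1f,\tilde J^*\ra .
\]
The last term is nonnegative.

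(iii) We have $K_T^2=2\int_0^T[U_t(\rho K_{T-t})](Z+K_t\vv)\,dt$. On each line $\{Z+y\vv\}$, the measure $\PP$ is Lebesgue measure and $Z\mapsto Z+K_t\vv$ acts as $\Phi_{0,t}$. A change of variables and a time shift give
\[
\EE K_T^2=2\int_0^T\EE\big[(\Phi_{-t,0}^{-1})'(0)\,\rho(Z_0)K_{T-t}\big]dt .
\]
The map $y\mapsto-\Phi_{-t,0}^{-1}(-y)$ is the flow over $[0,t]$ of the profile $\rho(-\,\cdot)$ along the path $-Z_{-\cdot}$. Integrating against $e^{-T}dT$ gives $2\la J_-^*,h\ra$.
\end{proof}

\section{The weak coupling limit}

In this section $H=1/(d+1)$, and $\varphi$ is a fixed profile with integral one. On the space of functionals $F$ for which all $\partial^kF$, $k\ge0$, exist and are bounded, put
\[
(F,F')=\la\varphi F,F'\ra,\qquad AF=\partial G(\varphi F).
\]
The form $(\cdot,\cdot)$ is positive semidefinite and $(1,1)=1$. The operator $A$ preserves this space and is antisymmetric for $(\cdot,\cdot)$. The next lemma is proved in the Appendix.

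\begin{lem}\label{moments}
As $\lambda\to0$, the ratio $(1,A^k1)/(H\log(1/\lambda))^{k/2}$ tends to $0$ if $k$ is odd, and to $(-c_d/2)^p(2p-1)!!/p!$ if $k=2p$.
\end{lem}

The bound of Proposition \ref{anti}(i) lets us pass from these moments to the flux without summing a series.

\begin{prop}\label{weak}
If $\lambda\to0$ and $\alpha^2H\log(1/\lambda)\to\beta^2<\infty$, with $\alpha>0$, then
\[
\gamma_\lambda(\alpha\varphi)/\alpha\longrightarrow(1+c_d\beta^2)^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $\rho=\alpha\varphi$. Then $\gamma/\alpha=(1,f)$, and $(f,f)\le\gamma/\alpha\le1$ by Proposition \ref{anti}(i). The function $y\mapsto\tau_yh$ is bounded and has derivative $\tau_yf-1\ge-1$. Integration by parts along lines therefore gives
\[
(F,f-1)=-\la\partial(\varphi F),GJ\ra=-\alpha(AF,f).
\]
Take $F=q(\alpha A)1$ with a real polynomial $q$, and put $R(z)=(1+z)q(z)-1$. Then
\[
\big|(1,f)-(1,q(\alpha A)1)\big|^2=\big|(R(\alpha A)1,f)\big|^2\le\big(1,R(-\alpha A)R(\alpha A)1\big).
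\]
Let $\zeta=\sqrt{c_d}\,\beta\cos\theta$ with $\theta$ uniform on $[0,\pi]$. Lemma \ref{moments} says that $(1,(\alpha A)^k1)\to E(i\zeta)^k$ for all $k$. Hence
\[
\limsup\big|(1,f)-Eq(i\zeta)\big|^2\le E|R(i\zeta)|^2 .
\]
Choose $q(z)=(1-z)p(-z^2)$, where $p(u)$ approximates $1/(1+u)$ uniformly on $[0,c_d\beta^2]$. This shows that $(1,f)\to E(1+\zeta^2)^{-1}=(1+c_d\beta^2)^{-1/2}$.
\end{proof}

\section{Triviality and non-existence of solutions}

For $Hd<1$ the noise has a jointly continuous local time \cite{P}. We write $L_t=L_t(Z)$ for the local time of $Z$ at the origin. Thus $\EE L_t=t$ and $\EE L_t^2<\infty$. We can now state the main results.

\begin{thm}\label{main}
Let $d\ge2$ and $H=1/(d+1)$. Let $\varphi$ be a profile with integral one, and let $\alpha_\eps>0$ satisfy
\[
\alpha_\eps\sqrt{\log(1/\eps)}\longrightarrow\beta\in(0,\infty].
\]
If $\varphi$ does not have compact support, assume also that $\alpha_\eps$ grows at most polynomially in $1/\eps$. Then for every $x\in\R^d$ and $T>0$ the drift in \eqref{SDEeps} satisfies
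\[
\sup_{t\le T}\Big|\sqrt{\log(1/\eps)}\,K^\eps_t-\frac{L_t(x+B)}{\sqrt{c_d+\beta^{-2}}}\Big|\longrightarrow0\qquad\text{in probability.}
\]
In particular, \eqref{headline} holds for every fixed $\alpha>0$.
\end{thm}

\begin{thm}\label{uniform}
Let $d\ge2$ and $1/(d+1)\le H<1/2$. There is a constant $C=C(d,H)$ such that for all $\eps\le1/2$, $\rho\in\cD_\eps$, $x\in\R^d$ and $\delta>0$,
\[
P_x(K_1>\delta)\le\frac{C}{\delta\sqrt{\log(1/\eps)}} .
\]
This covers every smooth $\rho\ge0$ supported in the ball of radius $\eps$.
\end{thm}

\begin{cor}\label{none}
Let $d\ge2$, $1/(d+1)\le H<1/d$ and $x\in\R^d$. Almost surely, there are no $u_0>0$ and increasing map $t:(0,u_0]\to[0,\infty)$ with $x+B_{t(u)}=-u\vv$ for all $u$. Equation \eqref{SDE} has no solution for any $\alpha\ne0$, on any probability space.
\end{cor}

Together with \cite{BLM}, this shows that for $d\ge2$, $Hd<1$ and $\alpha\neq0$, equation \eqref{SDE} has a weak solution if and only if $H<1/(d+1)$.

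The proof has four steps.
\begin{enumerate}
\item We cover the event $\Gamma_t$ by events to which Lemma \ref{chess} applies.
\item Using \eqref{stop}, we bound the energy $\int_0^1\la J,U_tJ\ra dt$ by a product of two fluxes.
\item We compare an arbitrary profile with a weak one which lives on a larger scale. This yields a contracting recursion for $g$, and the sharp upper bound for the flux.
\item A law of large numbers turns the asymptotics of the flux into convergence in probability.
\end{enumerate}

We begin with step 1. Fix $\kappa=1/10$. For a bounded function $u\ge0$ on $(0,1]$ put
\[
\bar u(\eps)=\sup_{\eps\le r\le1}r^\kappa u(\eps/r).
\]
This operation is monotone, sublinear and idempotent, and $\bar g(\eps)\ge g(1)\eps^\kappa$.

For $t\le1$, let $\mathcal I_t$ consist of the intervals $[2^{-i-1}t,2^{-i}t]$, $i\ge1$, and their images under $s\mapsto t-s$. For $I\in\mathcal I_t$ and $\delta>0$ put
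\[
r_I=|I|^H,\qquad\delta_I=c_0\delta r_I^\kappa,
\]
where $c_0>0$ is so small that $\sum_I\delta_I\le\delta/2$ for all $t\le1$. Let $Y_I=\frac{\delta_I}2\mathbb Z\cap[-\delta,0]$, a set of at most $Cr_I^{-\kappa}$ points. Define
\[
O_I=\{\osc_I\ge\delta_I\},\qquad\Gamma_{I,y}=\{\Phi_I(y)-y\ge\delta_I/2\}.
\]

\begin{lem}\label{cover}
Let $\eps,t\le1$, $\rho\in\cD_\eps$ and $\delta\ge16\eps$. Then
\begin{equation}\label{cover1}
\Gamma_t\subset\bigcup_{r_I<\eps}O_I\ \cup\bigcup_{r_I\ge\eps}\ \bigcup_{y\in Y_I}\Gamma_{I,y}.
\end{equation}
Moreover, for $r_I\ge\eps$ and all $x$,
\begin{equation}\label{cover2}
\PP(\Gamma_{I,y})\le C\frac{\bar g(\eps)}\delta r_I^{d+1-2\kappa},\qquad P_x(K_t>\delta)\le C\frac{\bar g(\eps)}\delta t^{H/2}.
\end{equation}
\end{lem}

\begin{proof}
On $\Gamma_t$ the function $w_s=\min(\Phi_{0,s}(-\delta),0)$ increases by $\delta$ over $[0,t]$. Suppose that none of the events on the right of \eqref{cover1} occurs. If $r_I\ge\eps$, compare $w$ with the trajectory started at the nearest point of $Y_I$ above it. This shows that $w$ gains less than $\delta_I$ over $I$. The intervals with $r_I<\eps$ form two segments, each of length at most $2\eps^{1/H}$. By \eqref{apriori}, the gain over these is less than $8\eps+\sum_{r_I<\eps}\delta_I$. So the total gain is less than $\delta$, which proves \eqref{cover1}.

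By \eqref{scale}, $\EE K_{|I|}\le e\,r_I^{d+1}g(\eps/r_I)\le e\,r_I^{d+1-\kappa}\bar g(\eps)$. Markov's inequality gives the first bound in \eqref{cover2}. By Lemma \ref{gauss}(i), the conditional density of $Z_s$ under $P_x$, given the later increments, is at most $Cs^{-Hd}$. Hence
\begin{equation}\label{density}
E_xU_sF\le Cs^{-Hd}\,\EE F\qquad\text{for }F\ge0 .
\end{equation}
Each $I$ starts no earlier than $|I|$, so $\sum_yP_x(\Gamma_{I,y})\le C\bar g(\eps)r_I^{1-3\kappa}/\delta$. For $r_I<\eps$ we have $P_x(O_I)\le Cr_I^{1-\kappa}/\delta\le C\bar g(\eps)r_I^{1-2\kappa}/\delta$. Sum over $I$ and note that $P_x(K_t>\delta)=P_{x+\delta\vv}(\Gamma_t)$.
\end{proof}

For step 2, put
\[
\cE(t)=\la J,U_tJ\ra=\|U_{t/2}J\|^2,\qquad Q=\int_0^1\cE(t)\,dt,\qquad\Theta(\eps)=\sup_{\rho\in\cD_\eps,\ \lambda\le1}\frac{Q}{\gamma}.
\]
For $\lambda\le1$ we have $Q\le e\la J,h\ra<\infty$. By Lemma \ref{chess}, $\cE$ is nonincreasing. Thus $\cE(t)\le Q/t$ for $t\le1$.

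\begin{prop}\label{energy}
\begin{itemize}
\item[(i)] $\Theta$ is bounded on $(0,1]$. For $\rho\in\cD_1$ and $\lambda\le1$ we have $\la J,\exp(\osc_{[0,1]})U_1J\ra\le CQ$.
\item[(ii)] If $H=1/(d+1)$, then $\Theta\le C\bar g$.
\end{itemize}
\end{prop}

\begin{proof}
Pair \eqref{stop} with $J$ and use Proposition \ref{anti}(i). This gives
\begin{equation}\label{Q}
Q\le2e\delta\gamma+\int_0^1\la J,1_{\Gamma_t}U_tJ\ra\,dt .
\end{equation}
Let $\Lambda$ be an event carried by $I\in\mathcal I_t$. Split off $U_{|I|/2}$ at the end of $[0,t]$ nearer to $I$, and $U_{t/4}$ at the other end. The remaining gaps have lengths $|I|/2$ and at least $t/4$. With the constant $\vartheta$ for these gaps, Lemma \ref{chess} gives
\begin{equation}\label{apply}
\la J,1_\Lambda U_tJ\ra\le\vartheta\sqrt{\cE(|I|)\,\cE(t/2)} .
\end{equation}
In particular, by the Gaussian tail of the oscillation,
\begin{equation}\label{Obound}
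\la J,1_{O_I}U_tJ\ra\le C\exp\big(-c\delta^2r_I^{2\kappa-2}\big)\,r_I^{-1/H}Q .
\end{equation}

(i) For $\delta\ge1$, the sum of \eqref{Obound} over $\mathcal I_t$ is at most $Ce^{-c\delta^2}Q$. If $\eps=1$, only the events $O_I$ appear in \eqref{cover1}. So \eqref{Q} with a large constant $\delta$ gives $Q\le C\gamma+Q/2$. Hence $\Theta(\eps)\le\Theta(1)<\infty$. The event $\{\osc_{[0,1]}\ge\delta\}$ is also covered by the $O_I$. Summing over $\delta=1,2,\dots$ with weights $e^{\delta+1}$, and using $\cE(1)\le Q$, we get the second claim.

(ii) Let $\rho\in\cD_\eps$ and $\delta=M\bar g(\eps)$, with $M$ a large constant. Then $\delta\ge cM\eps^\kappa\ge16\eps$. For $r_I<\eps$ we have $\delta^2r_I^{2\kappa-2}\ge cM^2/r_I$. By \eqref{Obound}, these intervals contribute at most $Q/2$ to \eqref{Q}.

Now let $r=r_I\ge\eps$, and let $V$ be the variable of Lemma \ref{chess} for $\Lambda=\Gamma_{I,y}$. By \eqref{cover2}, $EV\le CM^{-1}r^{d+1-2\kappa}$. Since $\delta_I/2\ge\eps$, the bound \eqref{envelope} for $\rho^r$ shows that on $\Gamma_{I,y}$ the trajectory starts within distance $2\osc_I+4r$ of the origin. So $\|V\|_{L^4}\le Cr^d$. Interpolation gives
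\[
\|V\|_{L^2}\le\|V\|_{L^1}^{1/3}\|V\|_{L^4}^{2/3}\le CM^{-1/3}r^{d+(1-2\kappa)/3}.
\]
By scaling, $\int_0^s\cE\le s^H\Theta(\eps s^{-H})\gamma$ for $\eps\le s^H\le1$. As $1-H=Hd$, this implies
\[
\cE(s)\le s^{-Hd}r^{-\kappa}\bar\Theta(\eps)\gamma\qquad\text{for }|I|\le s\le1 .
\]
We insert these bounds in \eqref{apply}, with $\vartheta=Cr^{-d/2}t^{-Hd/2}\|V\|_{L^2}$, and obtain
\[
\sum_{y\in Y_I}\la J,1_{\Gamma_{I,y}}U_tJ\ra\le CM^{-1/3}\,t^{-Hd}\,r^{(1-8\kappa)/3}\,\bar\Theta(\eps)\gamma .
\]
This is summable over $I$, and $t^{-Hd}$ is integrable. Therefore \eqref{Q} gives $\Theta\le CM\bar g+CM^{-1/3}\bar\Theta$. The same bound then holds for $\bar\Theta$, which is finite by (i). For large $M$ the last term is absorbed.
\end{proof}

In step 3 we use the probability density $\psi(x)=c\exp(-\sqrt{1+|x|^2})$. It is a profile, $\psi\le1$, and $\psi(x+x')\le e^{|x'|}\psi(x)$.

\begin{lem}\label{compare}
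Let $\eps,\lambda,\alpha\in(0,1]$ and $\rho\in\cD_\eps$. Put $\gamma=\gamma_\lambda(\rho)$ and $\tilde\gamma=\gamma_\lambda(\alpha\psi)$. Then
\[
(1-\lambda)\gamma\le\tilde\gamma+C\sqrt{(\Theta(\eps)+\eps)\,\gamma\,\tilde\gamma/\alpha}.
\]
\end{lem}

\begin{proof}
Tildes refer to the profile $\alpha\psi$. Let $F=\int_{-2}^2\tau_y\tilde f^*dy$. By Proposition \ref{anti}(i),
\begin{equation}\label{Fbound}
\|\psi^{1/2}F\|\le C\|\psi^{1/2}\tilde f\|\le C\sqrt{\tilde\gamma/\alpha}.
\end{equation}
Clearly $S_1\tilde f^*\le F$. We also have
\begin{equation}\label{harnack}
S_1\tilde f^*\le\lambda+U_{1/2}F .
\end{equation}
Indeed, $2S_1\tilde f=\int\lambda e^{-\lambda T}(\tilde\Phi_{0,T}(1)-\tilde\Phi_{0,T}(-1))dT$, and the flow has speed at most one. So the bracket is at most $5/2$ for $T\le1/2$, and at most $\tilde\Phi_{1/2,T}(2)-\tilde\Phi_{1/2,T}(-2)$ for $T>1/2$.

Write $J=J'+J''$ with $J'=J1_{\{|Z_0|\le1\}}$. Proposition \ref{anti}(ii), \eqref{harnack} and Cauchy--Schwarz give
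\[
\gamma\le\tilde\gamma+\lambda\gamma+\big(\|\psi^{-1/2}U_{1/2}J'\|+\|\psi^{-1/2}J''\|\big)\|\psi^{1/2}F\| .
\]
Outside the unit ball $\rho\le C\eps\psi$, so $\|\psi^{-1/2}J''\|^2\le C\eps\la J,f\ra\le C\eps\gamma$. By Proposition \ref{energy}(i),
\[
\|\psi^{-1/2}U_{1/2}J'\|^2=\la J',\psi(Z_{1/2})^{-1}U_1J'\ra\le C\la J,\exp(\osc_{[0,1]})U_1J\ra\le C\Theta(\eps)\gamma .
\]
Combine these bounds with \eqref{Fbound}.
\end{proof}

\begin{prop}\label{upper}
For $\eps\le1$ we have $g(\eps)\le C\eps^{d+1-1/H}$. If $H=1/(d+1)$, then
\[
\limsup_{\eps\to0}\sqrt{\log(1/\eps)}\;g(\eps)\le c_d^{-1/2}.
\]
\end{prop}

\begin{proof}
Take $\eps=\alpha=1$ in Lemma \ref{compare}. Since $\tilde\gamma\le1$, we get $\gamma_\lambda(\rho)\le C$ for $\rho\in\cD_1$ and $\lambda\le1/2$. The first claim follows from \eqref{scale} and the boundedness of $g$.

Let $H=1/(d+1)$. By \eqref{scale}, $g(e^{-m-n})$ is the supremum of $\gamma_\lambda(\rho)$ over $\rho\in\cD_{e^{-m}}$, where $\lambda=e^{-n/H}$. Apply Lemma \ref{compare} with $\alpha=\beta/\sqrt n$. By Proposition \ref{energy}(ii), $\Theta(\eps)+\eps\le C\bar g(\eps)$. So for every $\eta>0$,
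\[
(1-\lambda-\eta)\,g(e^{-m-n})\le\tilde\gamma+\frac C\eta\,\frac{\tilde\gamma}\alpha\,\bar g(e^{-m}).
\]
As $n\to\infty$, Proposition \ref{weak} gives $\tilde\gamma/\alpha\to(1+c_d\beta^2)^{-1/2}$. In particular $\lim\sqrt n\,\tilde\gamma\le c_d^{-1/2}$. Choose first $\eta$ small and then $\beta$ large. We find that for each $\theta\in(0,1)$ there is $n_0$ such that
\begin{equation}\label{recursion}
g(e^{-m-n})\le\frac{1+\theta}{\sqrt{c_dn}}+\theta\,\bar g(e^{-m})\qquad\text{for all real }m\ge0,\ n\ge n_0 .
\end{equation}

Let $b(N)=\sup_{0\le n\le N}\sqrt{1+n}\,g(e^{-n})$. The definition of $\bar g$ gives $\bar g(e^{-m})\le Cb(m)/\sqrt{1+m}$. So \eqref{recursion} with $m=n$ yields $b(N)\le C_\theta+C\theta b(N)$. Taking $\theta$ small, we see that $b$ is bounded. Now \eqref{recursion} with $m=\theta n$ yields
\[
\limsup_{n\to\infty}\sqrt n\,g(e^{-(1+\theta)n})\le(1+\theta)c_d^{-1/2}+C\sqrt\theta .
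\]
Let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Proposition \ref{upper}, for $H\ge1/(d+1)$,
\begin{equation}\label{gbar}
\bar g(\eps)\le C/\sqrt{\log(1/\eps)},\qquad\eps\le1/2 .
\end{equation}
For $\delta\ge16\eps$ the theorem follows from \eqref{cover2}. For smaller $\delta$ it is trivial if $C$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{none}]
Let $\chi\ge0$ be smooth, supported in the unit ball and equal to one on the ball of radius $1/2$. Let $K^a$ belong to the profile $a\chi(\cdot/\eps)$, and let $K^\infty$ be its increasing limit as $a\to\infty$.

Suppose that a map $t(\cdot)$ as in the statement exists. Put $t_j=t(j\eps/4)$ for $1\le j\le4u_0/\eps$. These times increase strictly. We claim that $K^\infty_s\ge j\eps/4$ for all $s>t_j$. By induction we may assume that $K^\infty_{t_j}\ge(j-1)\eps/4$. If the claim failed at $s$, then for large $a$ we would have $(j-\frac32)\eps/4\le K^a\le j\eps/4$ on $[t_j,s]$. Then $|Z+K^a\vv|\le\eps/2$ on a right neighbourhood of $t_j$ which does not depend on $a$. There $K^a$ grows at rate $a$, a contradiction for large $a$.

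Thus $t(u_0)<1$ implies $K_1^\infty\ge u_0-\eps/4$. By Theorem \ref{uniform}, the probability of the latter event tends to zero with $\eps$. Scaling removes the restriction $t(u_0)<1$, and it suffices to consider rational $u_0$. This proves the first assertion.

Let $X$ solve \eqref{SDE}. Changing the sign of $\vv$ if necessary, we assume $\alpha>0$. The process $\alpha L(X)$ is continuous, nondecreasing, and constant on intervals where $X\ne0$. If it reached a level $u_0>0$, its first passage times $t(u)$ would satisfy $x+B_{t(u)}=-u\vv$. Hence $L(X)=0$ and $X=x+B$. This is impossible, since $L_T(x+B)$ has positive mean.
\end{proof}

It remains to carry out step 4.

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=\log(1/\eps)$, $\rho=\alpha_\eps\varphi_\eps$ and $\ell=(c_d+\beta^{-2})^{-1/2}$. For small $\eps$, our assumptions give $\rho\in\cD_{\eps'}$ with $\eps'=\eps n^2$. For fixed $r$, the family $\rho^r=\alpha_\eps\varphi_{\eps/r}$ satisfies the same assumptions with the same $\beta$.

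\emph{Moments.} We claim that $\sqrt n\,\gamma_\lambda(\rho)\to\ell$ for each $\lambda>0$. By \eqref{scale}, $\gamma_\lambda(\rho)=\gamma_{\lambda\eps^{1/H}}(\alpha_\eps\varphi)$. So for $\beta<\infty$ this is Proposition \ref{weak}. For $\beta=\infty$, the lower bound follows from the finite case by monotonicity in the profile. The upper bound follows from $\gamma_\lambda(\rho)\le g(\eps'\lambda^H)$ and Proposition \ref{upper}. By the continuity theorem for Laplace transforms,
\begin{equation}\label{mean}
\sqrt n\,\EE K_t\longrightarrow\ell t\qquad\text{for all }t>0 .
\end{equation}
For $\lambda=1$ we have $\la J,GJ\ra\le Q+\cE(1)\le2\Theta(\eps')g(\eps')$, and likewise for $J_-^*$. Proposition \ref{anti}(iii), Cauchy--Schwarz, Proposition \ref{energy}(ii) and \eqref{gbar} now give
\begin{equation}\label{second}
\limsup_{\eps\to0}\,n\,\EE K_1^2\le C,
\end{equation}
with $C$ depending only on $d$.

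\emph{Convergence in $L^1(\PP)$.} We show that $\sqrt nK_t\to\ell L_t$ in $L^1(\PP)$. By scaling we may take $t=1$. Fix $\theta\in(0,1)$ and an integer $N$. For $0\le j<N$ let $I_j=[j/N,(j+1-\theta)/N]$. Let $L(I_j)$ be the increment of $L$ over $I_j$, and put
\[
\Sigma_{N,\eps}=\sum_{j<N}\big(\sqrt n\,\Phi_{I_j}(0)-\ell L(I_j)\big).
\]
Rescale by $r=N^{-H}$. Then $\EE|\Sigma_{N,\eps}|=N^{-1}\EE|\sum_{j<N}U_jF|$, where $F=\sqrt nK^{\rho^r}_{1-\theta}-\ell L_{1-\theta}$. By \eqref{mean}, \eqref{second} and \eqref{envelope}, as $\eps\to0$,
\[
\EE F\to0,\qquad\limsup\EE F^2\le C,\qquad\EE\big[|F|;|Z_0|>W_1\big]\to0 .
\]
Here $C$ does not depend on $N$, and $\PP(|Z_0|\le W_1)<\infty$. We truncate $F$ and correct its mean. For each $\eta>0$ this gives an $R$, independent of $N$, such that for small $\eps$ the functional $F$ is within $\eta$ in $L^1(\PP)$ of one covered by Lemma \ref{mixing}. Hence
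\begin{equation}\label{LLN}
\lim_{N\to\infty}\limsup_{\eps\to0}\EE|\Sigma_{N,\eps}|=0 .
\end{equation}

Put $y_0=0$ and $y_{j+1}=\Phi_{I_j}(y_j)$. By monotonicity of the flow, $y_j\le y_N\le K_1$. We work under the probability measure $\PP_\psi=\psi(Z_0)\PP$. Describe each piece $Z|_{I_j}$ by its starting point $x_j$ and its increments. By Lemma \ref{gauss}(i), the pieces have a density $p$ with respect to
\[
\mathfrak m=dx_0\cdots dx_{N-1}\otimes(\text{joint law of the increments within the }I_j),
\]
and $p$ is positive and continuous in $(x_j)$.

Let $\Xi$ be the map which replaces each $x_j$ by $x_j+y_j\vv$. It preserves $\mathfrak m$, because $y_j$ depends only on earlier pieces. Its inverse replaces $x_j$ by $x_j-\sum_{i<j}\Phi_{I_i}(0)\vv$, and so tends to the identity in probability by \eqref{mean}. By Scheff\'e's lemma, $p\circ\Xi^{-1}\to p$ in $L^1(\mathfrak m)$. Thus, as $\eps\to0$, the total variation distance between the laws of $\Sigma_{N,\eps}$ and of
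\[
\Sigma_{N,\eps}\circ\Xi=\sqrt n\,y_N-\ell\sum_{j<N}L(I_j)(Z+y_j\vv)
\]
tends to zero. The last sum tends in probability to $\sum_jL(I_j)$, by continuity of the local time in space. Moreover, $\EE(L_1-\sum_jL(I_j))=\theta$.

Now let $\eps\to0$, $N\to\infty$ and $\theta\to0$, in this order. From \eqref{LLN} and $K_1\ge y_N$ we get $(\ell L_1-\sqrt nK_1)_+\to0$ in $\PP_\psi$-probability. By dominated convergence this also holds in $L^1(\PP)$. Together with \eqref{mean}, this gives $\sqrt nK_1\to\ell L_1$ in $L^1(\PP)$.

\emph{A fixed starting point.} Let $0<s<t\wedge1$ and $u\ge0$. Translations are strongly continuous isometries of $L^1(\PP)$. So the previous step and \eqref{density} give
\[
\sqrt n\,\Phi_{s,t}(u/\sqrt n)\longrightarrow u+\ell(L_t-L_s)\qquad\text{in }L^1(P_x).
\]
For $u>0$ we have $\Phi_{s,t}(0)\le K_t\le\Phi_{s,t}(u/\sqrt n)$ unless $K_s>u/\sqrt n$. By \eqref{cover2} and \eqref{gbar}, the latter event has $P_x$-probability at most $Cs^{H/2}/u$ for small $\eps$. Letting $s\to0$ and then $u\to0$, we obtain $\sqrt nK_t\to\ell L_t$ in $P_x$-probability. The convergence is uniform on $[0,T]$, because the processes are nondecreasing and the limit is continuous.
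\end{proof}

\appendix
\section{Technical results}

In this appendix $H=1/(d+1)$.

\begin{proof}[Proof of Lemma \ref{moments}]
Constants may depend on $k$ and $\varphi$. Put $N=\log(1/\lambda)$. Let $\Delta_1,\dots,\Delta_k$ be the increments of $B$ over consecutive intervals of lengths $s_1,\dots,s_k$. Then $(1,A^k1)=\int_{\R_+^k}e^{-\lambda\sum s_i}w(s)\,ds$, where
\[
w(s)=\partial_{y_1}\cdots\partial_{y_k}\Big|_{y=0}\int_{\R^d}E\prod_{j=0}^k\varphi\Big(x+\sum_{i\le j}(\Delta_i+y_i\vv)\Big)dx .
\]

\emph{The precision matrix.} Call $i$ long if $s_i>1$, and short otherwise. Given the short increments, the long ones are Gaussian with a mean $\mu$ and a covariance $\Sigma\otimes I_d$. By Lemma \ref{gauss}(i), the normalized short increments $\Delta_j/s_j^H$ are uniformly nondegenerate and have bounded covariances with the long increments. So $E|\mu|^2\le C$, and $\Sigma$ differs from the unconditional covariance by $O(1)$. The matrix $\hat\Sigma_{ij}=\Sigma_{ij}/(s_is_j)^H$ therefore satisfies
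\[
\hat\Sigma\ge cI,\qquad|\hat\Sigma_{ij}|\le C\omega_{ij},\qquad\omega_{ij}=\Big(\frac{s_i\wedge s_j}{s_i\vee s_j}\Big)^H .
\]
We have $\omega_{ij}\omega_{jl}\le\omega_{il}$. By Cayley--Hamilton, $\hat\Sigma^{-1}$ is a polynomial in $\hat\Sigma$ with bounded coefficients. Hence
\begin{equation}\label{precision}
|(\Sigma^{-1})_{ij}|\le C(s_is_j)^{-H}\omega_{ij}=C(s_i\vee s_j)^{-2H}.
\end{equation}

\emph{Reduction to pairings.} Let the derivatives with short indices fall on the factors $\varphi$. Let those with long indices fall on the centered Gaussian density $q$ with covariance $\Sigma\otimes I_d$. The long increments divide the $k+1$ points into clusters, and we integrate over the position of the first point of each cluster. These positions carry rapidly decreasing weights. The argument $z$ of $q$ is linear in these positions, the short increments and $\mu$. So all powers of $|z|$ have bounded integrals.

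Writing $z^\vv=(z_i\cdot\vv)_i$, the derivative of $q$ equals $q(z)$ times a sum over partitions of the long indices into singletons and pairs. A singleton $\{i\}$ contributes the factor $(\Sigma^{-1}z^\vv)_i=O(s_i^{-2H}|z|)$. A pair $\{i,j\}$ contributes $-(\Sigma^{-1})_{ij}$. Also $q\le C\prod_{i\text{ long}}s_i^{-Hd}$, and $Hd+H=1$. After integration in $s$, a short index or a singleton therefore costs $O(1)$, while a pair costs at most
\[
C\iint_{s_i,s_j>1}e^{-\lambda s_i}\,\omega_{ij}\,\frac{ds_i\,ds_j}{s_is_j}=O(N).
\]
This proves the claim for odd $k$.

For $k=2p$, up to an error $O(N^{p-1})$, only the terms in which all indices are long and paired remain. By \eqref{precision}, $1-q(z)/q(0)\le C|z|^2\sum_is_i^{-2H}$. So we may replace $q(z)$ by $q(0)$ with an error of the same order. Since $\int\varphi=1$, we are left with
\[
\sum_{\text{pairings }\Pi}\int_{s>1}e^{-\lambda\sum s_i}\,\frac{\prod_{\{i,j\}\in\Pi}\big(-(\hat\Sigma^{-1})_{ij}\big)}{(2\pi)^{pd}(\det\hat\Sigma)^{d/2}}\,\prod_{i=1}^{2p}\frac{ds_i}{s_i}.
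\]

\emph{The limit.} For each pair $i<j$ substitute $s_i=e^{N\xi}$ and $s_j=us_i$. This produces the factor $N^p$ and the measure $\prod d\xi\,du/u$. By \eqref{precision}, dominated convergence applies as $N\to\infty$. In the limit, each $\xi$ is restricted to $(0,1)$.

When the $\xi$'s are distinct, the correlations between different pairs tend to zero. Call a pair \emph{good} if every index between its two members belongs to a pair with smaller $\xi$. The two intervals of a good pair are at distance $o(s_i)$, so their correlation tends to $-\varrho(u)$. For any other pair, the distance divided by $s_i$ tends to infinity, and the correlation tends to zero by \eqref{cov}. So the limit vanishes unless all pairs are good. In that case each pair contributes
\[
-\frac1{(2\pi)^d}\int_0^\infty\frac{\varrho(u)}{(1-\varrho(u)^2)^{1+d/2}}\,\frac{du}u=-\frac{Hc_d}2 .
\]

Each ordering of the $\xi$'s has volume $1/p!$. It remains to count the ordered pairings in which all pairs are good. The pair with the smallest $\xi$ must consist of neighbours, which leaves $2p-1$ choices. Removing it and repeating the argument gives the count $(2p-1)!!$.
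\end{proof}

\begin{lem}\label{mixing}
Let $F$ depend on $Z|_{[0,1]}$. Assume that $\EE F=0$, that $|F|\le R$, and that $F=0$ unless $\sup_{[0,1]}|Z|\le R$. Then
\[
\EE\Big|\sum_{j<N}U_jF\Big|\le C_RN^{1-H/2}.
\]
\end{lem}

\begin{proof}
Let $j\ge4$, and let $\omega,\omega'$ be the increment paths of $B$ on $[0,1]$ and $[j,j+1]$. For $u$ supported in the union of these intervals, \eqref{var} gives $\Var\int u\,dB^1\ge c\|u\|_{L^1}^2$. Together with \eqref{cov}, this has two consequences.

First, $\mu=E[B_j-B_1|\omega,\omega']$ satisfies $E|\mu|^2\le C$, as one sees by splitting $[1,j]$ at $2$ and $j-1$. Second, the correlation between linear functionals of $\omega$ and of $\omega'$ is at most $Cj^{2H-2}$. For jointly Gaussian families, the maximal correlation of square integrable functionals equals that of linear ones \cite{KR}. So the same bound holds for all functionals.

Let $p$ be the centered conditional density of $B_j-B_1$ given $\omega,\omega'$. Its variance is at least $cj^{2H}$, so $|p(z)-p(0)|\le Cj^{-Hd-2H}|z|^2$. With $\bar F(\omega)=\int F(x+\omega)dx$, we get
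\begin{align*}
\EE[F\,U_jF]&=E\iint F(x+\omega)F(x'+\omega')\,p(x'-x-\omega_1-\mu)\,dx\,dx'\\
&=p(0)\,E[\bar F(\omega)\bar F(\omega')]+O_R(j^{-Hd-2H})=O_R(j^{-1-H}),
\end{align*}
because $\bar F$ is bounded and centered. Hence $\EE(\sum_{j<N}U_jF)^2\le C_RN$. The sum vanishes unless $|Z_0|\le R+\osc_{[0,N]}$, and this set has measure at most $C_RN^{Hd}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\end{document}
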